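# Merging Components: A Short Proof of the Modulator Kernels for TSP and its Generalizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blažej, Choudhary, Knop, Schierreich, Suchý, and Valla (ESA 2022) proved that the Traveling Salesperson Problem has a kernel of size $k^{O(r)}$, where $k$ is the size of a modulator to components with at most $r$ vertices. For Subset TSP they obtained the same bound when the components are paths.

We give a short proof of both results. It uses one reduction: components that an optimal solution traverses identically are merged into a single component, and their edge weights are added. The method also handles arbitrary waypoints and edge capacities. It therefore gives kernels of size $k^{O(r)}$ for Subset TSP and the Waypoint Routing Problem with a modulator to general components, two cases which that paper left open.

## 1 Introduction

We study polynomial-time preprocessing for the graphical form of the Traveling Salesperson Problem, in which vertices and edges may be revisited.

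> **Traveling Salesperson Problem (TSP)**
>
> *Input:* An undirected graph $G=(V,E)$, weights $\omega\colon E\to\mathbb N$, and a budget $b\in\mathbb N$.
>
> *Question:* Can all vertices be visited by one closed walk of weight at most $b$?

In **Subset TSP**, only a given set $W\subseteq V$ of *waypoints* has to be visited. In the **Waypoint Routing Problem (WRP)**, each edge $e$ also has a capacity $\kappa(e)$, which limits how often the walk may use it.

**Related Work.** Amiri, Foerster, and Schmid [1] studied WRP on graphs of bounded treewidth, and Schierreich and Suchý [10] gave a single-exponential algorithm for this parameter. The closest work to ours is by Blažej et al. [4], who investigated kernels for all three problems under structural parameters. For TSP and the vertex cover number, van Bevern and Skachkov [3] reduced the number of vertices in the kernel from cubic to quadratic by means of a minimum-cost matching. Directed versions were later studied in [5]. We know of no other proof of the two theorems of [4] treated here.

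**Modulators to small components.** TSP is unlikely to have a polynomial kernel with respect to treewidth [4]. The central positive results of [4] therefore concern graphs that fall apart into components of constant size once a set of $k$ vertices, the *modulator*, is removed.

The kernels in [4] delete most components and subtract their cost from the budget. To justify this, solutions are cut into segments, traversals are summarized by their impact on the modulator, and components are marked in three colors. Subset TSP needs a fourth color, an analysis of the pieces of a traversal, and a blending lemma, whose case analysis requires the components to be paths.

**Our Contribution.** We first reprove the theorem for TSP.

**Theorem 1** ([4, Theorem 6]). *For every fixed $r$, TSP has a kernel of size $k^{O(r)}$, where $k$ is the size of a modulator to components with at most $r$ vertices.*

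The proof merges components instead of deleting them. Suppose that an optimal solution traverses an odd number of components in the same way. Then one component, carrying the sum of their weights, can stand in for all of them. The budget does not change, and every solution of the smaller instance lifts back by copying. It only remains to find components that are traversed alike, and two short exchange arguments do that.

Merging does not require us to know *which* traversal the components share. This matters when modulator vertices need not be visited, since the best traversal then depends on the rest of the solution. As a result, the same plan works for the most general problem.

**Theorem 2.** *For every fixed $r$, WRP and Subset TSP have kernels with $O(k^{4r+1})$ vertices, $O(k^{4r+2})$ edges, and bit-size $k^{O(r)}$, where $k$ is the size of a modulator to components with at most $r$ vertices.*

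Theorem 2 contains the kernel for Subset TSP with a modulator to paths [4, Theorem 5]. It also settles three cases marked as open in [4, Figure 1]: WRP with paths, and Subset TSP and WRP with general components. For $r=1$, it improves the vertex cover kernel for WRP [4, Theorem 4] from $O(k^8)$ to $O(k^5)$ vertices. We do not revisit the feedback edge set kernel or the lower bounds of [4], and we do not match the known exponents for TSP when $r=1$.

Several ideas come from [4]: behaviors and natural behaviors, marking the components for which a change of behavior is cheapest, and modifying two out of three like components, in particular by redirecting an edge to a cheaper neighbor. Van Bevern, Fluschnik, and Tsidulko [2] encoded twin vertices in weights, and then shrank the weights, for a different path problem. Our contribution is the merging of whole weighted components and the classification that makes it safe. No result of [4] is used in the proofs.

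**Organization of the paper.** Section 2 fixes conventions, and Section 3 justifies merging. Theorems 1 and 2 are proved, independently of each other, in Sections 4.1 and 4.2. Section 5 closes with open questions.

## 2 Preliminaries

A multigraph is *Eulerian* if it is connected and all its degrees are even. By Euler's theorem, these are exactly the multigraphs traced by closed walks. If an edge occurs three times, two of its copies can be dropped. We therefore assume $\kappa(e)\in\{1,2\}$. Subset TSP is then the case $\kappa\equiv2$, and TSP additionally has $W=V$.

A *tour* is an Eulerian multigraph in $G$ that contains $W$ and has at most $\kappa(e)$ copies of each edge $e$. It is *optimal* if its weight is minimum. The question is whether some tour has weight at most $b$.

**Structural Graph Parameters.** Throughout, $r$ is fixed, and constants in $O(\cdot)$ may depend on it, except in exponents. We write $M$ for the modulator and $k=|M|$. A *component* always means a connected component of $G-M$, so it has at most $r$ vertices.

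If $M$ is not given, start from $M=\emptyset$ and keep adding connected sets of $r+1$ vertices of $G-M$. These sets are disjoint and every modulator meets each of them, so we lose only a factor of $r+1$. We may assume $W\neq\emptyset$, and we add one waypoint to $M$. Thus *every tour meets $M$*.

**Breaking Ties.** Let $e_0,\dots,e_{d-1}$ be the edges of $G$, and define the *cost* of $e_i$ as
$$c(e_i)=3^d\,\omega(e_i)+3^i .$$
Costs are positive. Among edge multisets with multiplicities at most two, distinct ones have distinct costs, and a cheaper one never has larger weight. The words "cheaper" and "cheapest" always refer to $c$.

### 2.1 Kernelization

A *kernel* is a polynomial-time algorithm that outputs an equivalent instance of the same problem, whose size is bounded by a function of $k$. A reduction rule is *safe* if it preserves the answer.

A kernel of size $g(r)\,k^{O(r)}$ gives one of size $k^{O(r)}$. Indeed, either $g(r)\le k$, or the output has constant size and can be solved by brute force.

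### 2.2 Reducing Numbers in the Input

**Proposition 3** (Frank and Tardos [8]). *Given $w\in\mathbb Q^d$ and a positive integer $N$, one can compute in polynomial time a vector $\tilde w\in\mathbb Z^d$ with $\|\tilde w\|_\infty\le 2^{4d^3}N^{d(d+2)}$ such that $w\cdot x$ and $\tilde w\cdot x$ have the same sign for every $x\in\mathbb Z^d$ with $\|x\|_1\le N-1$.*

We use it in the standard way [6]. For an instance with at most $d$ vertices and at most $d$ edges, apply it to $w=(\omega,b)$ with $N=2d+2$. Unit vectors $x$ show that the new numbers are nonnegative. Vectors $x\in\{0,1,2\}^E\times\{-1\}$ show that the same tours meet the budget. We obtain an equivalent instance with $O(d^4)$ bits, so it suffices to bound the size of the graph.

## 3 The Toolbox

Number the vertices of each component arbitrarily by $1,\dots,s$, where $s$ is its size. Edges incident with a component are then pairs in $\{1,\dots,s\}\cup M$, which lets us compare different components directly.

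**Definition 4.** The *behavior* of a component $C$ in a multigraph $H$ is the multiset of edges of $H$ incident with $C$, written in this numbering. We write $c_C(F)$ for the cost of a behavior $F$ in $C$. It is $\infty$ if $F$ uses an edge that $C$ lacks or exceeds a capacity.

**Lemma 5.** *Let $H$ be an Eulerian multigraph in $G$ that meets $M$.*

*(a) If three components have the same behavior, then $H$ stays Eulerian when two of them are removed.*

*(b) Let $F$ be a behavior in which the numbered vertices have even degrees and every edge is connected within $F$ to $M\cap V(H)$. Then $H$ stays Eulerian when $F$ is given to two components that $H$ does not visit. The behavior of any component in $H$ is such an $F$.*

*Proof.* In both cases, the degrees in $M$ change by even numbers. In (a), mapping the two removed components onto the third turns every walk in $H$ into a walk in the remainder, which is therefore connected. In (b), all new edges are connected to $H$ by assumption. The last sentence holds because $H$ is Eulerian and meets $M$. ∎

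A *group* is a set of an odd number of components that have the same size and, in the numbering, the same waypoints. To *merge* a group, replace it by one component of that size with those waypoints. Its edges are the ones present in all members. Each gets the sum of its weights and the minimum of its capacities over the members. Merging turns TSP instances into TSP instances, and likewise for Subset TSP.

**Lemma 6** (Merging lemma). *Let disjoint groups be given. Suppose that there is no tour, or that in some optimal tour the members of each group have a common behavior. Then merging all the groups is safe.*

*Proof.* Given such an optimal tour, keep one member of each group and remove the others in pairs. By Lemma 5(a), this gives a tour of the merged instance, and its weight is the same.

Conversely, take any tour of the merged instance. Give the behavior of each merged component to one member of its group, and then to the others in pairs. By Lemma 5(b), this gives a tour of the original instance, again of the same weight. ∎

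## 4 Polynomial Kernels with Respect to Modulator Size

### 4.1 TSP and the Distance to Constant Size Components

We may assume that $G$ is connected. For each component $C$, turn $C\cup M$ into a clique, and let the weight of every edge be the original distance between its ends. This changes neither the optimum nor the vertex sets of the components. From now on, weights and costs refer to this graph.

Call a tour *nice* if every vertex outside $M$ has degree two.

**Observation 7.** *Some optimal tour is nice.*

*Proof.* Take an optimal closed walk with the fewest edges. It uses no edge three times. Suppose that it visits a vertex $v$ of a component $C$ twice, and let $u,v,u'$ be one of the visits. As $u,u'\in C\cup M$, we can replace this visit by the edge $\{u,u'\}$, or just by $u$ if $u=u'$. This saves an edge and does not increase the weight, a contradiction. ∎

A behavior on $s\le r$ numbered vertices is *nice* if each of them has degree two and is connected to $M$ within the behavior. Nice tours have only nice behaviors, and each nice behavior is available in every component of its size. Listing the two neighbors of each numbered vertex shows that the number $q$ of nice behaviors is $O(k^{2r})$.

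The *natural behavior* of a component is its cheapest nice behavior. Components with the same natural behavior form a *class*.

**Reduction Rule 1.** *Process each class as follows, where $F$ is its natural behavior. For every nice behavior $F'$ of the same size, mark the $2q$ members $C$ with the smallest $c_C(F')-c_C(F)$, or all members if there are fewer. If the number of unmarked members is even and positive, mark one more. Merge the unmarked members.*

*Safeness.* Let $H$ be the unique cheapest nice tour. It is optimal by Observation 7. Fix a class with natural behavior $F$. By Lemma 6, it suffices to show that all its unmarked members have behavior $F$ in $H$.

No three members share a behavior $F'\neq F$. Otherwise, since $H$ contains all of $M$, Lemma 5 lets us remove two of them and put them back with behavior $F$. This gives a cheaper nice tour. Hence fewer than $2q$ members deviate from $F$.

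Suppose that an unmarked member $C$ has a behavior $F'\neq F$. One of the $2q$ members marked for $F'$, say $D$, has behavior $F$. Exchange the behaviors of $C$ and $D$. The result is isomorphic to $H$, so it is another nice tour. The cost changes by
$$\bigl(c_D(F')-c_D(F)\bigr)-\bigl(c_C(F')-c_C(F)\bigr)\le 0,$$
which contradicts the choice of $H$. ∎

*Proof of Theorem 1.* Apply Reduction Rule 1 once. This takes polynomial time because $q=O(k^{2r})$. There are at most $q$ classes, and each leaves at most $2q^2+2$ components. The resulting graph has $O(k^{6r})$ vertices and $O(k^{6r+1})$ edges. Reducing the numbers as in Section 2.2 gives bit-size $k^{O(r)}$. ∎

### 4.2 WRP and the Distance to Constant Size Components

Capacities forbid shortcuts, so we now work in the input graph. In their place we use a standard fact, a form of Fleischner's splitting lemma [7].

**Lemma 8.** *Among any three edges at a vertex $v$ of an Eulerian multigraph $H$, parallel copies allowed, there are two whose deletion leaves $H$ connected.*

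*Proof.* Each connected part of $H-v$ sends a positive even number of edges to $v$. So deleting two edges at $v$ disconnects $H$ only if they are the only two edges sent by one part. If the first two edges form such a pair, then the third leads to a different part, and we delete the first and the third. ∎

A *leg* is an edge between a component and $M$. At each vertex outside $M$, the two cheapest legs are *near* (all legs, if there are fewer than two), and the others are *far*. The *core* of a component consists of its inner edges and its near legs.

A behavior is *local* if it uses only core edges and respects their capacities. A component has at most $p=3^{\binom r2+2r}$ local behaviors, and $p$ is a constant.

We now put two components in the same *class* if

- they have the same size, the same waypoints, and the same core, including capacities, and
- their costs sort the local behaviors in the same order.

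There are $O(k^{2r})$ choices for the near legs and constantly many for everything else, so there are $O(k^{2r})$ classes. Let $K=6rk+2p$.

**Lemma 9.** *In the cheapest tour $H$, all but at most $K$ members of each class have the same local behavior.*

*Proof.* We first show that each leg $e=\{i,x\}$ outside the core, where $x\in M$, is used by at most six members. Suppose that seven use it. Since $e$ is far, the core contains two legs $f=\{i,y\}$ and $g=\{i,z\}$, and both are cheaper than $e$ in each of the seven.

Assume that three of the seven do not use $f$. By Lemma 8 at $x$, we can delete a copy of $e$ from two of these three and keep $H$ connected. Adding $f$ to both restores even degrees and gives a cheaper tour, a contradiction. The same argument applies to $g$.

So at most two of the seven miss $f$ and at most two miss $g$. Hence three use all of $e,f,g$. Delete one copy of $e$ and one copy of $f$ from each of two such members. Degrees stay even. The third member keeps $x,y,z$ connected, and in the two modified members vertex $i$ is still joined to $z$. This is again a cheaper tour, a contradiction.

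Thus at most $6rk$ members have a behavior that is not local.

Next, suppose that two distinct local behaviors occur at least three times each in the class. One of them is cheaper than the other for every member. By Lemma 5, we can switch two members from the more expensive behavior to the cheaper one, which gives a cheaper tour. Hence all local behaviors but one occur at most twice, and these account for at most $2p$ members. ∎

Call a behavior *small* for a class if it consists of a local behavior and at most two non-core legs at each numbered vertex, counted with multiplicity. There are at most $p(k+1)^{2r}$ small behaviors.

**Reduction Rule 2.** *Process each class as follows. For every local behavior $F$ and every small behavior $F'$, mark the $K$ members $C$ with the smallest $c_C(F')-c_C(F)$, possibly infinite, or all members if there are fewer. If the number of unmarked members is even and positive, mark one more. Merge the unmarked members.*

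*Safeness.* By Lemma 6, we may assume that a tour exists. Let $H$ be the unique cheapest tour. Fix a class, and let $F$ be the local behavior given by Lemma 9. It suffices to show that all unmarked members have behavior $F$.

Suppose that an unmarked member $C$ has a behavior $A\ne F$. Then at most $K-1$ marked members deviate from $F$. So for every small $F'$, some member $D$ marked for the pair $(F,F')$ has behavior $F$, and it satisfies
$$c_D(F')-c_D(F)\le c_C(F')-c_C(F). \tag{1}$$
If the right-hand side is finite, then $D$ has the edges and capacities needed for $F'$.

If $A$ is small, take $F'=A$ and exchange the behaviors of $C$ and $D$. The result is isomorphic to $H$ and still contains all waypoints.

Otherwise, $A$ has three far legs at one vertex $v$, counted with multiplicity. By Lemma 8, there is a pair $P$ of them whose deletion leaves $H$ connected. Let $F'$ be $F$ together with $P$. This behavior is small, and (1) becomes $c_D(P)\le c_C(P)<\infty$. Move $P$ from $C$ to $D$. Then $v$ loses two edges, its counterpart in $D$ gains two, and all other degrees are unchanged. The multigraph remains connected.

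In both cases we obtain a tour different from $H$. By (1) it is no more expensive, a contradiction. ∎

*Proof of Theorem 2.* Apply Reduction Rule 2 once. The classes and marks can be computed in polynomial time by listing the small behaviors. Each of the $O(k^{2r})$ classes leaves at most
$$p^2(k+1)^{2r}K+2=O(k^{2r+1})$$
components. The resulting graph has $O(k^{4r+1})$ vertices and $O(k^{4r+2})$ edges, and Section 2.2 gives bit-size $O(k^{16r+8})$. An instance of Subset TSP remains one under merging, so the bounds hold for both problems. ∎

Reduction Rule 2 returns a subgraph of $G$, and a merged component has the same inner edges as its members. In particular, a modulator to paths remains a modulator to paths.

## 5 Conclusions

All three problems have kernels of size $k^{O(r)}$ for a modulator to components with at most $r$ vertices, and a single merging operation yields all of them. We have not optimized the exponents. It would be interesting to know how far the matching technique of [3] can lower them for $r>1$.

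Our counting relies on components having constantly many vertices. It therefore does not answer the questions of [4] about the feedback vertex set number or about modulators to graphs without long paths. The Merging lemma itself holds for components of any size and may be useful there.
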